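\documentclass[11pt]{amsart}
\usepackage[top=28mm,bottom=28mm,left=30mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Le}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\HB}{HB}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title{Measure and counting in $H$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a geometric theory is generalized measurable, then so is the theory of its $H$-structures, with no hypothesis on rank, triviality or coherence. We extend this to all generalized measurable theories by using coarse dimension in place of algebraic dimension. We show that the resulting measure counts points when $H$ is a sparse random subset of a member of an asymptotic class, which answers a question of Berenstein, Garc\'ia and Zou. We also give a geometric asymptotic class of $SU$-rank 2 whose $H$-structures are not pseudofinite, and show that this cannot happen in $SU$-rank 1.
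\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a model of a \emph{geometric} theory $T$, so that algebraic closure is a pregeometry on $M$ and finiteness is definable in families. An \emph{$H$-structure} is obtained by naming an algebraically independent set $H\subseteq M$ which is dense and codense. Roughly, this means that each infinite definable subset of $M$ meets $H$, but is not contained in the algebraic closure of $H$ and finitely many further points. These expansions were introduced by Berenstein and Vassiliev \cite{BV}, following work of Dolich, Miller and Steinhorn \cite{DMS} in the o-minimal case. They have a common complete theory $T^{ind}$. Berenstein, Carmona and Vassiliev \cite{BCV} extended the construction to supersimple theories.

The estimates of \cite{CDM} for definable sets in finite fields led Macpherson and Steinhorn \cite{MS} and Elwes \cite{El} to the notions of \emph{asymptotic class} and \emph{measurable structure}. Anscombe, Macpherson, Steinhorn and Wolf \cite{AMSW} widened both. In a \emph{multidimensional asymptotic class} (m.a.c.) of finite structures, the sets in a definable family have boundedly many approximate sizes, which depend definably on the parameters. A \emph{generalized measurable} structure is the infinite counterpart, with sizes in an ordered semiring.

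Zou \cite{Zou} proved that ultraproducts of one-dimensional asymptotic classes have pseudofinite $H$-expansions. Berenstein, Garc\'ia and Zou \cite[Theorem 5.18]{BGZ} then proved that $T^{ind}$ is generalized measurable whenever $T$ is \emph{one-dimensional coherent measurable}. This requires $T$ to be measurable of $SU$-rank 1 and nowhere trivial, with its dimension equal to the algebraic one. Their measure is not tied to cardinalities, and they asked whether the $H$-structures of a one-dimensional asymptotic class are elementarily equivalent to ultraproducts of a m.a.c.\ \cite[Question 6.1]{BGZ}.

Our first goal is to remove these hypotheses. We prove that \emph{if a geometric theory $T$ is generalized measurable, then so is $T^{ind}$} (Theorem \ref{geomthm}). This is a case of a statement about an arbitrary generalized measurable theory $T$. Its measure has a real-valued coarse dimension $\delta$. We show that the expansions by a set which is independent, dense and codense in the sense of $\delta$ have a complete theory $T^{ind}_\delta$, and that this theory is generalized measurable (Theorem \ref{mainthm}). Here $T$ need not be simple.

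Our second goal is to realize the measure by counting. If $T$ and its measure come from a m.a.c.\ in a countable language, then so do $T^{ind}_\delta$ and its measure: it is enough to choose $H$ at random with a suitable size (Theorem \ref{countthm} and Corollary \ref{allmac}). For a one-dimensional class, any size with $|H|/\log|M|\to\infty$ and $|H|=|M|^{o(1)}$ will do. A nonempty definable set $X$ in a given family then satisfies
\[
|X|=\mu\,|M|^n|H|^k\left(1+O\Bigl(\sqrt{\log|M|/|H|}\Bigr)\right),
\]
where $(n,k,\mu)$ takes finitely many values, each on a definable set of parameters. This answers the question above. For finite fields, neither the range of $|H|$ nor the error term can be improved (Proposition \ref{sharp}).

For a geometric theory, the coarse dimension of the counting measure may differ from the algebraic dimension. One can still ask whether $T^{ind}$ itself comes from a m.a.c. For asymptotic classes of any dimension we prove that it does in $SU$-rank 1 (Theorem \ref{rankone}). In $SU$-rank 2 it need not even be pseudofinite (Theorem \ref{counter}).

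Several ideas are taken from earlier work. The $H$-basis and the back-and-forth argument are adapted from \cite{BV,BCV}, and coarse dimension is used as in \cite{Hr}. The method of approximating a definable set by a symmetric existential formula and dividing by $k!$ is due to \cite{BGZ}, as is the binomial count in the Fubini property. Our version of this method makes no use of $SU$-rank.

The paper is organized as follows. Section \ref{prelim} sets up measures and $H$-structures. Section \ref{charts} approximates definable sets by existential formulas, and Section \ref{measure} constructs the measure. Section \ref{counting} compares it with cardinality for random $H$. Section \ref{geometric} deals with geometric asymptotic classes, and Section \ref{questions} lists what remains open.

\section{Preliminaries: measures and $H$-structures}\label{prelim}

Let $T$ be a complete $\Le$-theory with infinite models, and let $M$ be a sufficiently saturated and homogeneous model. Definable means definable with parameters, and \emph{small} refers to cardinality. For $V\subseteq M^m\times M^k$ we write $V_{\bar b}\subseteq M^m$ for the fibre over $\bar b\in M^k$. We write $\hat z_i$ for the tuple $\bar z$ with $z_i$ omitted.

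\begin{definition}
A \emph{scale} is an ordered abelian group $\Lambda$, written multiplicatively, which contains $\R^{>0}$ as a convex subgroup. We adjoin a least element $0$, and write $s\ll s'$ if $s<rs'$ for all $r\in\R^{>0}$. Addition is defined by $s+s'=s'$ for $s\ll s'$, and $s+rs=(1+r)s$ for $r\in\R^{>0}$. A \emph{measure} on $T$ is a function $\nu$ from definable sets to $\Lambda\cup\{0\}$ such that:
\begin{enumerate}
\item[(M1)] $\nu(X)=|X|$ if $X$ is finite.
\item[(M2)] $\nu(X\cup Y)=\nu(X)+\nu(Y)$ if $X$ and $Y$ are disjoint.
\item[(M3)] For each $\Le$-formula $\varphi(\bar x;\bar y)$, the function $\bar b\mapsto\nu(\varphi(M;\bar b))$ takes finitely many values, each on a $\emptyset$-definable set.
\item[(M4)] If $f:X\to Y$ is definable and all its fibres have measure $s$, then $\nu(X)=s\,\nu(Y)$.
\end{enumerate}
The theory $T$ is \emph{generalized measurable} if it has a measure.
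\end{definition}

Since $\R^{>0}$ is divisible, $\Lambda$ splits as a lexicographic product $\Gamma\times\R^{>0}$. So a value of $\nu$ is a dimension together with a real number, and $\Gamma=\mathbb Z$ gives the measurable structures of \cite{MS}. More general semirings are allowed in \cite{AMSW}, but it is shown in Section 5 there that they can be replaced by monomial ones. In a monomial semiring, compatibility of order and product makes the monoid of dimensions cancellative, so it embeds in an ordered group. Hence the two definitions give the same theories.

By passing to the graph of $f$, one sees that it is enough to check (M4) for coordinate projections and permutations of coordinates.

Fix a measure $\nu$. We may assume that $\Lambda$ is the convex subgroup generated by $\nu(M)$. There is then a unique weakly increasing homomorphism $\delta:\Lambda\to(\R,+)$ with $\delta(\nu(M))=1$, namely $\delta(s)=\inf\{a/b: b>0,\ s^b\leq\nu(M)^a\}$. The \emph{coarse dimension} of $X$ is $\delta(X)=\delta(\nu(X))$, with $\delta(\emptyset)=-\infty$. Changing $X$ by a set of smaller coarse dimension does not change its measure. By (M3), conditions on the coarse dimension of the members of a definable family are definable.

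Let $\delta(\bar a/A)$ be the infimum of $\delta(X)$ over the $A$-definable sets $X$ containing $\bar a$. A set $I\subseteq M$ is \emph{generic over $A$} if $\delta(\bar b/A)=|\bar b|$ for every tuple $\bar b$ of distinct elements of $I$. We use three standard properties (compare \cite{Hr}).
\begin{enumerate}
\item[(D1)] $\delta(\bar a\bar b/A)=\delta(\bar a/A\bar b)+\delta(\bar b/A)$.
\item[(D2)] If $X\neq\emptyset$ is definable over a small set $A$, then some $\bar a\in X$ has $\delta(\bar a/A)=\delta(X)$.
\item[(D3)] If $I$ is generic over $A$, then $I$ is generic over $A\bar a$ if and only if $\delta(\bar a/AI)=\delta(\bar a/A)$.
\end{enumerate}
Property (D1) follows from (M4), after restricting a set containing $\bar a\bar b$ to the fibres with the same measure as the fibre over $\bar b$. Property (D2) is compactness, and (D3) follows by expanding $\delta(\bar a\bar b/A)$ in both orders for $\bar b\subseteq I$. Also by (D1), $I$ is generic over $A$ exactly when $\delta(b/A\cup(I\setminus\{b\}))=1$ for all $b\in I$.

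In a geometric theory, $\delta$ need not be the algebraic dimension $\dim$. We can always change the measure so that it is.

\begin{proposition}\label{regular}
A geometric generalized measurable theory has a measure whose coarse dimension is $\dim$.
\end{proposition}

\begin{proof}
Let $\nu$ be a measure. Call a nonempty definable set $X$ \emph{regular} if $\nu(Z)\ll\nu(X)$ for all definable $Z\subseteq X$ with $\dim Z<\dim X$. Every nonempty definable subset of $M$ is regular, and so is a finite union of regular sets of the same dimension. We also have:
\begin{itemize}
\item[$(*)$] If $G\subseteq M^m\times Y$, the set $Y$ is regular, and the fibres $G_{\bar b}$ for $\bar b\in Y$ are regular with a common dimension $e$ and a common measure $s$, then $G$ is regular.
\end{itemize}
Indeed, let $Z\subseteq G$ have smaller dimension. The set $Y_1=\{\bar b:\dim Z_{\bar b}=e\}$ has dimension less than $\dim Y$, so $\nu(Y_1)\ll\nu(Y)$. Outside $Y_1$ the fibres of $Z$ have finitely many measures, each $\ll s$. Thus $\nu(Z)\ll s\,\nu(Y)=\nu(G)$.

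A \emph{core} of $X$ is a regular $X^\circ\subseteq X$ with $\dim(X\setminus X^\circ)<\dim X$. We construct one for each nonempty $X\subseteq M^m$, by induction on $m$. Partition the projection of $X$ to $M^{m-1}$ according to the measure of the fibre, and replace each piece by a core. The parts of $X$ above these cores are regular by $(*)$, and the union of those of dimension $\dim X$ is a core of $X$. The construction is uniformly definable in the parameters.

Two cores of $X$ both have the measure of their intersection. So we may put $\nu'(X)=\nu(X^\circ)u^{\dim X}$ and $\nu'(\emptyset)=0$, where $u$ is a new symbol and the elements $su^j$ are ordered lexicographically by $(j,s)$. Condition (M1) is clear, and (M3) follows from uniformity. For (M2), a core of a disjoint union is the union of cores of its parts of largest dimension. For (M4) in the case of a projection, replace the base and all the fibres by cores. By $(*)$ this gives a core of the total space, and we apply (M4) for $\nu$. The coarse dimension of $\nu'$ is the exponent of $u$.
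\end{proof}

Let $\Le_H=\Le\cup\{H\}$, where $H$ is a new unary predicate. The symbols $\nu$ and $\delta$ will always refer to the language $\Le$. For $V\subseteq M^m\times M^k$ we put
\[
V(H)=V\cap(M^m\times H^k),\qquad V[H]=\bigcup_{\bar h\in H^k}V_{\bar h}.
\]

\begin{definition}
The theory $T^{ind}_\delta$ consists of $T$ and the following first-order schemes.
\begin{enumerate}
\item[(H1)] $H$ is generic over $\emptyset$.
\item[(H2)] $H$ meets every $\Le$-definable $Y\subseteq M$ with $\delta(Y)=1$.
\item[(H3)] If $W\neq\emptyset$ and $V$ are $\Le$-definable and $\delta(V_{\bar z})<\delta(W)$ for all $\bar z$, then $W\not\subseteq V[H]$.
\end{enumerate}
\end{definition}

A scheme like (H3), with Morley rank in place of $\delta$, appears in \cite{BCV}.

\begin{lemma}
The theory $T^{ind}_\delta$ is consistent.
\end{lemma}

\begin{proof}
Build a continuous elementary chain $(M_\alpha)$ of models of $T$, starting with $H=\emptyset$. At each step treat one nonempty $M_\alpha$-definable set $W$, by putting into $M_{\alpha+1}$ some $\bar a\in W$ with $\delta(\bar a/M_\alpha)=\delta(W)$. At a step of the first kind, $W\subseteq M_\alpha$ has coarse dimension 1 and we add $\bar a$ to $H$. At a step of the second kind we leave $H$ unchanged. Arrange that every set is treated cofinally often in each applicable way.

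In the union, (H2) holds, and $H\setminus M_\alpha$ is generic over $M_\alpha$ for all $\alpha$ by (D1). This gives (H1). If $\bar a$ was added at a step $\alpha$ of the second kind, then $H\setminus M_\alpha$ is generic over $M_\alpha\bar a$. So $\delta(\bar a/M_\alpha H)=\delta(W)$ by (D3), which gives (H3).
\end{proof}

From now until the end of Section \ref{measure}, $(M,H)$ is a sufficiently saturated and homogeneous model of $T^{ind}_\delta$.

\begin{lemma}\label{realize}
Let $A$ be small. Every complete $\Le$-type over $A$ in $k$ variables and of coarse dimension $k$ is realized in $H^k$. Every complete $\Le$-type over $A$ has a realization $\bar a$ with $\delta(\bar a/AH)=\delta(\bar a/A)$.
\end{lemma}

\begin{proof}
The first statement follows from (H2) and saturation, one coordinate at a time. For the second, note that $\delta(\bar x/AH)\geq r$ is expressed by the formulas $\bar x\notin V[H]$, where $V$ ranges over the $\Le(A)$-definable sets whose fibres all have coarse dimension less than $r$. Now use (H3) and saturation.
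\end{proof}

\begin{definition}
The \emph{$H$-basis} of $A\subseteq M$ is
\[
\HB(A)=\{h\in H:\delta(h/A\cup(H\setminus\{h\}))<1\}.
\]
The set $A$ is \emph{$H$-independent} if $\HB(A)\subseteq A$, or equivalently if $H\setminus A$ is generic over $A$. For $H$-independent $C$ we put $\HB(\bar a/C)=\HB(C\bar a)\setminus C$.
\end{definition}

Directly from the definition, $A\cap H\subseteq\HB(A)$, and $\HB(A\cup S)=\HB(A)\cup S$ for $S\subseteq H$. So $A\cup\HB(A)$ is $H$-independent, and it remains so if we add elements of $H$.

\begin{lemma}\label{basis}
Let $C$ be $H$-independent.
\begin{enumerate}
\item For $S\subseteq H\setminus C$, we have $\HB(\bar a/C)\subseteq S$ if and only if $\delta(\bar a/CS)=\delta(\bar a/CH)$. In particular $\HB(\bar a/C)$ is countable.
\item If a finite tuple $\bar h$ enumerates $\HB(\bar a/C)$, then $\delta(h_i/C\bar a\hat h_i)<1$ for all $i$.
\item Let $C'=C\bar b\cup\HB(\bar b/C)$. Then $C'$ is $H$-independent, and $\HB(\bar a\bar b/C)$ is the disjoint union of $\HB(\bar b/C)$ and $\HB(\bar a/C')$.
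\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) says that $H\setminus CS$ is generic over $CS\bar a$. This set is generic over $CS$, so (D3) gives the equivalence. The infimum defining $\delta(\bar a/CH)$ needs only countably many parameters, which gives countability. By (1) we have $\delta(\bar a/C\bar h)<\delta(\bar a/C\hat h_i)$, so (2) follows from (D3). For (3), note that $H\cap C'=\HB(C')=\HB(C\bar b)$ and $\HB(C'\bar a)=\HB(C\bar a\bar b)$.
\end{proof}

Since $\HB(A)$ is the union of the $H$-bases of the finite subsets of $A$, every small set lies in a small $H$-independent set.

\begin{lemma}\label{qe}
Let $A$ and $A'$ be small $H$-independent subsets of two sufficiently saturated models of $T^{ind}_\delta$. Every $\Le$-elementary bijection $A\to A'$ which preserves $H$ and its complement is $\Le_H$-elementary.
\end{lemma}

\begin{proof}
We show that these maps form a back-and-forth system. An element of $H\setminus A$ is generic over $A$, so by Lemma \ref{realize} the image of its $\Le$-type is realized in $H$. Both extended sets are again $H$-independent.

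Given any other $c\notin A$, first add the countably many elements of $\HB(c/A)$ in this way. We may then assume that $\HB(c/A)=\emptyset$, so $Ac$ is $H$-independent and $c\notin H$. Realize the image of $\tp_\Le(c/A)$ by $c'$ with $\delta(c'/A'H)=\delta(c'/A')$. Then $\HB(c'/A')=\emptyset$, so $A'c'$ is $H$-independent. Since $c'\notin A'$, we also get $c'\notin H$.
\end{proof}

\begin{corollary}\label{complete}
The theory $T^{ind}_\delta$ is complete. If $T$ is geometric and $\delta=\dim$, it is $T^{ind}$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{qe} to the empty map. If $\delta=\dim$, then (H1) and Lemma \ref{realize} give the independence, density and extension properties which define $H$-structures in \cite{BV}.
\end{proof}

\section{Existential $H$-formulas and charts}\label{charts}

In this section $C$ denotes a small $H$-independent set. We show that each $\Le_H$-definable set agrees, up to smaller rank, with a set $W[H]$ of a special form.

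\begin{definition}
The \emph{rank} of $\bar a$ over $C$ is
\[
\rk(\bar a/C)=\bigl(\delta(\bar a/CH),\ |\HB(\bar a/C)|\bigr).
\]
Ranks are ordered lexicographically. A pair $(\bar a,\bar h)$ is \emph{basic} over $C$ if $\bar h$ is a finite tuple which enumerates $\HB(\bar a/C)$ without repetitions.

An \emph{$(n,k)$-family}, for $n\in\R$ and $k\in\N$, is an $\Le$-definable set $V\subseteq M^m\times M^k$ with $\delta(V_{\bar z})\leq n$ for all $\bar z$. We call $(n,k)$ its \emph{type}. The family is \emph{rigid} if:
\begin{itemize}
\item it is invariant under permutations of $\bar z$, and the coordinates of $\bar z$ are distinct on $V$;
\item for all $\bar x$, $i$ and $\hat z_i$, the set $\{z_i:(\bar x,\bar z)\in V\}$ has coarse dimension less than 1.
\end{itemize}
A \emph{chart} of type $(n,k)$ is a rigid $(n,k)$-family $W$ with $\delta(W)=n+k$. If $W$ is defined over $C$, its \emph{top types} are the complete $\Le$-types over $C$ in $W$ of coarse dimension $n+k$.
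\end{definition}

If $(\bar a,\bar h)$ is basic and $\rk(\bar a/C)=(n,k)$, then $\delta(\bar a\bar h/C)=n+k$. Moreover $C\bar a\bar h$ is $H$-independent and meets $H$ in $(C\cap H)\cup\bar h$. So, by Lemma \ref{qe}, basic pairs with the same $\Le$-type over $C$ have the same $\Le_H$-type over $C$.

\begin{lemma}\label{family}
Let $V$ be an $(n,k)$-family over $C$ and let $(\bar a,\bar h)\in V(H)$. Then $\rk(\bar a/C)\leq(n,k)$, and if equality holds then $(\bar a,\bar h)$ is basic. If $V$ is rigid, then $\bar h\subseteq\HB(C\bar a)$.
\end{lemma}

\begin{proof}
We have $\delta(\bar a/CH)\leq\delta(\bar a/C\bar h)\leq n$. If these are equal, then $\HB(\bar a/C)\subseteq\bar h$ by Lemma \ref{basis}(1). If $V$ is rigid, then $h_i\notin\hat h_i$ and $\delta(h_i/C\bar a\hat h_i)<1$ for each $i$.
\end{proof}

\begin{lemma}\label{lift}
Each top type of a chart $W$ of type $(n,k)$ over $C$ is realized by a basic pair $(\bar a,\bar h)$ with $\rk(\bar a/C)=(n,k)$.
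\end{lemma}

\begin{proof}
Any realization $(\bar e,\bar d)$ has $\delta(\bar d/C)=k$ and $\delta(\bar e/C\bar d)=n$, by (D1). Applying both parts of Lemma \ref{realize}, we find a realization $(\bar a,\bar h)$ with $\bar h\in H^k$ and $\delta(\bar a/CH)=n$. The tuple $\bar h$ is disjoint from $C$. It contains $\HB(\bar a/C)$ by Lemma \ref{basis}(1), and it is contained in $\HB(C\bar a)$ by rigidity.
\end{proof}

\begin{proposition}\label{cover}
Let $X\neq\emptyset$ be $\Le_H$-definable over $C$. Then $\rk(\bar a/C)$ attains a maximum $(n,k)$ on $X$, and $k$ is finite. Moreover:
\begin{enumerate}
\item $X$ is covered by finitely many sets $V_i[H]$, where $V_i$ is a family over $C$ of type $(n_i,k_i)\leq(n,k)$, and $V_i$ is rigid whenever $n_i=n$.
\item There is a chart $W$ of type $(n,k)$ over $C$ such that all points of $X\triangle W[H]$ have rank less than $(n,k)$ over $C$.
\end{enumerate}
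\end{proposition}

\begin{proof}
Fix $\bar a\in X$, let $r=\delta(\bar a/CH)$, and let $\bar h_*$ be a possibly infinite enumeration of $\HB(\bar a/C)$. Consider the partial type in $\bar x,\bar z_*$ consisting of $\tp_\Le(\bar a\bar h_*/C)$ and the conditions $\bar z_*\subseteq H$ and $\delta(\bar x/CH)\geq r$. If $(\bar a',\bar h'_*)$ realizes it, then $\delta(\bar a'/C\bar h'_*)=r$. By Lemma \ref{basis}(1), the set $C\bar a'\bar h'_*$ is $H$-independent and meets $H$ in $(C\cap H)\cup\bar h'_*$. So $\bar a'\in X$ by Lemma \ref{qe}. Compactness now gives a finite subtuple $\bar h$ of $\bar h_*$ and an $\Le(C)$-definable set $U^{\bar a}$ containing $(\bar a,\bar h)$ such that
\begin{equation}\label{local}
\bar a'\in U^{\bar a}[H]\ \text{ and }\ \delta(\bar a'/CH)\geq r\quad\Longrightarrow\quad\bar a'\in X.
\end{equation}

Shrink $U^{\bar a}$ so that its nonempty fibres have a common coarse dimension $n_{\bar a}$. Then $n_{\bar a}\geq\delta(\bar a/C\bar h)\geq r$. By (D2) and Lemma \ref{realize}, the fibre over $\bar h$ contains some $\bar a'$ with $\delta(\bar a'/CH)=n_{\bar a}$, and $\bar a'\in X$ by \eqref{local}. Finitely many of the sets $U^{\bar a}[H]$ cover $X$. Hence $\delta(\,\cdot\,/CH)$ attains a maximum $n$ on $X$, namely the largest of the corresponding numbers $n_{\bar a}$.

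We now choose a second cover. Suppose first that $\delta(\bar a/CH)=n$. Then $n\leq\delta(\bar a/C\bar h)\leq n_{\bar a}\leq n$, so $(\bar a,\bar h)$ is basic. By Lemma \ref{basis}(2) and definability of $\delta$, we can shrink $U^{\bar a}$ and then close it under permutations of $\bar z$ to get a rigid $(n,|\bar h|)$-family $V^{\bar a}$ containing $(\bar a,\bar h)$, with $V^{\bar a}[H]\subseteq U^{\bar a}[H]$. If instead $\delta(\bar a/CH)<n$, let $V^{\bar a}$ be any $(n',j)$-family over $C$ with $n'<n$ and $\bar a\in V^{\bar a}[H]$.

Take a finite subcover of $X$ by sets $V^{\bar a}[H]$, and let $k$ be the largest value of $|\bar h|$ among its families of the first kind. By Lemma \ref{family}, the maximal rank is $(n,k)$ and (1) holds. Let $W$ be the union of the families of type $(n,k)$ in the subcover. It is a chart, since it contains a basic pair of rank $(n,k)$. The points of $X\setminus W[H]$ are covered by families of smaller type. The points $\bar a'$ of $W[H]\setminus X$ have $\delta(\bar a'/CH)<n$ by \eqref{local}.
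\end{proof}

The maximum $(n,k)$ does not depend on $C$. Indeed, enlarging $C$ cannot increase it, by (1). It cannot decrease either: $W[H]$ has a point of rank $(n,k)$ over the larger set by Lemma \ref{lift}, and this point avoids $X\triangle W[H]$ by (1) applied to that set.

\begin{definition}
We write $\rk X$ for this maximum, and give $\emptyset$ a rank below all others. A chart $W$ of type $(n,k)$ is a \emph{chart for $X$} if $\rk(X\triangle W[H])<(n,k)$.
\end{definition}

Thus every nonempty $X$ has a chart, and all its charts have type $\rk X$. Also, $\rk X<(n,k)$ exactly when $X$ is covered by finitely many sets $V[H]$ with $V$ of type less than $(n,k)$.

\begin{lemma}\label{top}
Let $W$ be a chart of type $(n,k)$ for $X$, with both defined over $C$.
\begin{enumerate}
\item If $\bar a\in X$ has rank $(n,k)$ over $C$ and $\bar h\in H^k$, then $(\bar a,\bar h)\in W$ if and only if $(\bar a,\bar h)$ is basic.
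\item The top types of $W$ are exactly the $\Le$-types of the basic pairs $(\bar a,\bar h)$ with $\bar a\in X$ of rank $(n,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $X$ and $W[H]$ have the same points of rank $(n,k)$. So (1) follows from Lemma \ref{family} and the symmetry of $W$, and (2) follows from (1) and Lemma \ref{lift}.
\end{proof}

\section{Measure and dimension}\label{measure}

We adjoin to $\Lambda$ a new symbol $p$, to be thought of as the density of $H$ in $M$. Let $\Lambda_H=\{sp^k:s\in\Lambda,\ k\in\mathbb Z\}$, ordered lexicographically by the triple $(\delta(s)-k,\ k,\ s)$. This is a scale, and its order extends that of $\Lambda$.

\begin{definition}
If $W$ is a chart of type $(n,k)$ for $X$, put
\[
\nu_H(X)=\frac{\nu(W)\,p^k}{k!}.
\]
Put also $\nu_H(\emptyset)=0$.
\end{definition}

This is well defined. By Lemma \ref{top}, two charts $W,W'$ for $X$ have the same top types over a common $C$. So $\delta(W\triangle W')<n+k$ by (D2), and $\nu(W)=\nu(W')$.

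The first two entries of the triple attached to $\nu_H(X)$ are $\rk X$. Hence $\rk X<\rk Y$ implies $\nu_H(X)\ll\nu_H(Y)$. A nonempty $\Le$-definable set is a chart for itself with $k=0$, so $\nu_H$ extends $\nu$ and satisfies (M1).

\begin{lemma}
The function $\nu_H$ satisfies \textup{(M2)}.
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be disjoint and nonempty, with charts $W_1,W_2$. If $\rk X_1>\rk X_2$, then $W_1$ is a chart for the union and $\nu_H(X_2)\ll\nu_H(X_1)$. If both ranks are $(n,k)$, then $W_1\cup W_2$ is a chart for the union. A common top type would be realized by a basic pair $(\bar a,\bar h)$ of rank $(n,k)$, and then $\bar a\in X_1\cap X_2$. So $\delta(W_1\cap W_2)<n+k$, and $\nu(W_1\cup W_2)=\nu(W_1)+\nu(W_2)$.
\end{proof}

\begin{lemma}\label{definable}
The function $\nu_H$ satisfies \textup{(M3)}.
\end{lemma}

\begin{proof}
Let $\theta(\bar x;\bar y)$ be an $\Le_H$-formula and suppose that $\theta(M;\bar c)\neq\emptyset$. Choose a chart $W$ for this set, of type $(n,k)$ and measure $w$. Choose families $V_i$ of types $(n_i,k_i)<(n,k)$ such that the sets $V_i[H]$ cover the symmetric difference. Display their parameters as $W^{\bar d}$ and $V_i^{\bar d}$. By (M3) for $\nu$, the following is an $\Le_H$-formula in $\bar y$ without parameters:
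\begin{equation}\label{witness}
\exists\bar d\ \left(\begin{array}{l}
W^{\bar d}\text{ is a chart of type }(n,k)\text{ and }\nu(W^{\bar d})=w,\\
\text{each }V_i^{\bar d}\text{ is an }(n_i,k_i)\text{-family, and}\\
\theta(M;\bar y)\triangle W^{\bar d}[H]\subseteq\bigcup_iV_i^{\bar d}[H]
\end{array}\right).
\end{equation}
It holds of $\bar c$, and it implies $\nu_H(\theta(M;\bar y))=wp^k/k!$. By compactness, finitely many such formulas together with $\neg\exists\bar x\,\theta$ cover all parameters.
\end{proof}

\begin{lemma}
The function $\nu_H$ satisfies \textup{(M4)}.
\end{lemma}

\begin{proof}
Invariance under permutations of coordinates is clear. So let $G\subseteq M^m\times Y$, where $Y\neq\emptyset$ and all fibres $G_{\bar b}$ with $\bar b\in Y$ have the same nonzero measure. These fibres then have a common rank $(n_1,k_1)$, and their charts have a common $\nu$-measure $w$. Let $W_Y$ be a chart for $Y$, of type $(n_2,k_2)$. Put $(n,k)=(n_1+n_2,k_1+k_2)$, and work over an $H$-independent $C$ over which $G$, $Y$ and $W_Y$ are defined.

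For $\bar b\in Y$ let $C_{\bar b}=C\bar b\cup\HB(\bar b/C)$. By (D1) and Lemma \ref{basis}(3),
\[
\rk(\bar a\bar b/C)=\rk(\bar a/C_{\bar b})+\rk(\bar b/C)
\]
coordinatewise. So $\rk G=(n,k)$, and $\bar a\bar b\in G$ has this rank exactly when $\bar b$ has rank $(n_2,k_2)$ over $C$ and $\bar a$ has rank $(n_1,k_1)$ over $C_{\bar b}$. Let $W$ be a chart for $G$ over $C$.

For $I\subseteq\{1,\dots,k\}$ of size $k_2$, let
\[
W^I=\{(\bar x,\bar y,\bar z)\in W:(\bar y,\bar z_I)\in W_Y\}.
\]
A top type of $W$ is realized by a basic pair $(\bar a\bar b,\bar h)$ with $\bar a\bar b\in G$ of maximal rank. By Lemma \ref{top}(1), it lies in $W^I$ if and only if $\bar h_I$ enumerates $\HB(\bar b/C)$. So each top type lies in exactly one $W^I$. These sets differ only by permutations of $\bar z$. Therefore
\begin{equation}\label{binomial}
\nu(W)=\binom{k}{k_2}\nu(U),
\end{equation}
where $U=W^I$ with $I$ the set of the last $k_2$ indices.

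Let $(\bar b,\bar g)$ be a basic pair with $\bar b\in Y$ of rank $(n_2,k_2)$, so that $C_{\bar b}=C\bar b\bar g$. Let $U_{\bar b\bar g}\subseteq M^m\times M^{k_1}$ be the fibre of $U$ over it, and let $W'$ be a chart for $G_{\bar b}$ over $C_{\bar b}$.

\smallskip\noindent\textbf{Claim.} \emph{The sets $U_{\bar b\bar g}$ and $W'$ contain the same $\Le$-types over $C_{\bar b}$ of coarse dimension at least $n_1+k_1$. Consequently $\nu(U_{\bar b\bar g})=w$.}\smallskip

A top type of $W'$ is realized by a basic pair $(\bar a,\bar h)$ over $C_{\bar b}$ with $\bar a\in G_{\bar b}$ of maximal rank. Then $(\bar a\bar b,\bar h\bar g)$ is basic over $C$ of rank $(n,k)$. So it lies in $W$, and hence in $U$.

Conversely, let $(\bar e,\bar d)\in U_{\bar b\bar g}$ with $\delta(\bar e\bar d/C_{\bar b})\geq n_1+k_1$. Then $\tp_\Le(\bar e\bar b\bar d\bar g/C)$ is a top type of $W$. Realize it by a basic pair $(\bar a\bar b',\bar h\bar g')$ with $\bar a\bar b'\in G$ of maximal rank. Since $(\bar b',\bar g')\in W_Y$, this last pair is basic by Lemma \ref{top}(1). It has the same $\Le$-type over $C$ as $(\bar b,\bar g)$, hence the same $\Le_H$-type. After applying an automorphism over $C$, we may assume that the two pairs are equal. Now $(\bar a,\bar h)$ is basic over $C_{\bar b}$ and $\bar a\in G_{\bar b}$ has maximal rank, so $(\bar a,\bar h)\in W'$. This pair has the same $\Le$-type over $C_{\bar b}$ as $(\bar e,\bar d)$, which proves the claim.

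By the claim, the $\Le(C)$-definable set $Y_0=\{(\bar y,\bar v)\in W_Y:\nu(U_{\bar y\bar v})=w\}$ contains all top types of $W_Y$. So the part of $U$ above $Y_0$ has measure $w\,\nu(W_Y)$. The rest of $U$ has coarse dimension less than $n+k$, because a top type of $W$ lying in $U$ projects to a top type of $W_Y$. Thus $\nu(U)=w\,\nu(W_Y)$, and \eqref{binomial} gives
\[
\nu_H(G)=\binom{k}{k_2}\frac{w\,\nu(W_Y)\,p^k}{k!}=\frac{w\,p^{k_1}}{k_1!}\cdot\frac{\nu(W_Y)\,p^{k_2}}{k_2!}.\qedhere
\]
\end{proof}

We have proved the following.

\begin{theorem}\label{mainthm}
Let $T$ be a generalized measurable theory, with measure $\nu$ and coarse dimension $\delta$. Then $T^{ind}_\delta$ is complete and generalized measurable. The function $\nu_H$ is a measure on it which extends $\nu$.
\end{theorem}

Applying this to the measure of Proposition \ref{regular}, and using Corollary \ref{complete}, we obtain:

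\begin{theorem}\label{geomthm}
If $T$ is geometric and generalized measurable, then $T^{ind}$ is generalized measurable.
\end{theorem}

\begin{remark}
If $T$ is one-dimensional coherent measurable, then a chart over $\bar c\cup\HB(\bar c)$ for a $\bar c$-definable set is a measuring formula in the sense of \cite{BGZ}. So we recover their dimension and measure. Theorem \ref{geomthm} also covers the examples excluded there, namely the random graph and the theory of infinitely many disjoint infinite predicates. It covers some non-simple theories as well, such as the generic triangle-free graph, which is generalized measurable (see \cite{AMSW}).
\end{remark}

\section{Comparing measure and cardinality}\label{counting}

From now on $\Le$ is countable, and asymptotic notation refers to $|M|\to\infty$. Recall from \cite{AMSW} that a class $\Cl$ of finite structures is a \emph{m.a.c.}\ if, for each formula $\varphi(\bar x;\bar y)$, the pairs $(M,\bar b)$ with $M\in\Cl$ can be partitioned into finitely many $\emptyset$-definable \emph{cells} $\pi$, with functions $f_\pi$ on $\Cl$, such that
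\[
|\varphi(M;\bar b)|=(1+o(1))f_\pi(M)\quad\text{for }(M,\bar b)\in\pi.
\]
It is an \emph{$N$-dimensional asymptotic class} if the functions have the form $\mu|M|^{d/N}$ with $d\in\N$. For \emph{one-dimensional} classes we follow \cite{MS}, where the relative error is $O(|M|^{-1/2})$.

We may assume that the parameters with $\varphi(M;\bar b)=\emptyset$ form a separate cell, which we ignore. Statements about $f_\pi$ concern only those $M$ in which $\pi$ is nonempty.

In an infinite ultraproduct $M$ of $\Cl$, the nonstandard cardinality, taken modulo factors infinitely close to 1, is a measure. We call it the \emph{counting measure}. Its coarse dimension $\delta(X)$ is the standard part of $\log|X|/\log|M|$.

\begin{definition}
A m.a.c.\ $\Cl$ is \emph{convergent} if $\log f_\pi(M)/\log|M|$ tends to a limit $\delta_\pi$ for every cell $\pi$. In that case, two functions $t:\Cl\to\N$ and $\eta:\Cl\to\R^{>0}$ with $\eta=o(1)$ are \emph{admissible} if:
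\begin{enumerate}
\item[(a)] $|\varphi(M;\bar b)|=(1+O(\eta))f_\pi(M)$ on each cell $\pi$;
\item[(b)] $t=|M|^{o(1)}$;
\item[(c)] $(f_\pi/f_{\pi'})\log|M|=O(\eta^2t)$ for all cells with $\delta_\pi=\delta_{\pi'}$.
\end{enumerate}
The implied constants may depend on the cells.
\end{definition}

Admissible functions always exist. First let $\eta\geq1/\log|M|$ tend to zero slowly enough for the countably many conditions in (a). Then choose $t$ to dominate the countably many functions of size $|M|^{o(1)}$ arising from (c). Asymptotic classes are convergent, and for them (c) just says that $\log|M|=O(\eta^2t)$.

\begin{theorem}\label{countthm}
Let $\Cl$ be a convergent m.a.c.\ and let $t,\eta$ be admissible. There is a class $\Cl_H$ of pairs $(M,H)$, with $M\in\Cl$ and $|H|=t(M)$, which includes all but a proportion $o(1)$ of the $t(M)$-element subsets of $M$ and has the following properties.
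\begin{enumerate}
\item Every infinite ultraproduct of $\Cl_H$ is a model of $T^{ind}_\delta$, where $T$ is the theory of its $\Le$-reduct and $\delta$ is the coarse dimension of the counting measure.
\item For every $\Le_H$-formula $\theta(\bar x;\bar y)$ there is a finite $\emptyset$-definable partition of the parameters such that on each part, for large $M$, either $\theta(M;\bar c)$ is empty or
\[
|\theta(M;\bar c)|=(1+O(\eta))\,\frac{f_\pi(M)}{k!}\left(\frac{|H|}{|M|}\right)^k,
\]
where the cell $\pi$ and the number $k$ depend only on the part.
\end{enumerate}
In particular $\Cl_H$ is a m.a.c.
\end{theorem}

\begin{proof}
In this proof $p=t/|M|$.

\smallskip\noindent\emph{Step 1: choosing $H$.} Let $H$ be a uniformly random $t$-element subset of $M$. We impose two kinds of conditions.
\begin{enumerate}
\item[(R1)] For a formula $\varphi(z_1,\dots,z_k)$ without parameters and a cell $\pi$ of it with $\delta_\pi<k$: if $M$ lies in $\pi$, then no tuple of distinct elements of $H$ satisfies $\varphi$.
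\item[(R2)] For a formula $\varphi(z;\bar y)$ and a cell $\pi$ of it with $\delta_\pi=1$: for all $(M,\bar b)\in\pi$, the number $|\varphi(H;\bar b)|$ differs from $E=p|\varphi(M;\bar b)|$ by at most $K_\pi\eta E$.
\end{enumerate}
An instance of (R1) fails with probability at most $p^k|\varphi(M)|=|M|^{\delta_\pi-k+o(1)}$, which tends to zero. For (R2), compare $\pi$ with the cell of $z=z$ in (c). This gives $\eta^2E\geq c\log|M|$ for some $c>0$. By Chernoff's inequality for the hypergeometric distribution \cite[Chapter 2]{JLR}, the condition fails at a given $\bar b$ with probability at most
\[
2\exp(-K_\pi^2\eta^2E/3)\leq2|M|^{-cK_\pi^2/3}.
\]
Choose $K_\pi$ with $cK_\pi^2/3>|\bar y|$, and take a union bound over $\bar b$.

So each of the countably many conditions holds with probability $1-o(1)$. Enumerate them. If $r(|M|)$ tends to infinity slowly enough, the first $r(|M|)$ conditions hold simultaneously with probability $1-o(1)$. Let $\Cl_H$ consist of the pairs which satisfy them.

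\smallskip\noindent\emph{Step 2: the axioms.} Let $(M,H)$ be an infinite ultraproduct of $\Cl_H$. Then (R1) gives (H1) and (R2) gives (H2). For (H3), we have $|V[H]|\leq t^k\max_{\bar z}|V_{\bar z}|$, which is less than $|W|$ by (b). This proves (1).

\smallskip\noindent\emph{Step 3: counting in the ultraproduct.} Implied constants are now standard reals, and $A\approx B$ means $A=(1+O(\eta))B$. By (b) and (c), we have $|M|^{-c}=O(\eta)$ for every standard $c>0$. We compute ranks in a saturated elementary extension. The resulting covers and charts exist already in $(M,H)$, because they are described by first-order conditions on their parameters.

Let $W$ be an $(n,k)$-family with $\delta(W)=n+k$. We prove three statements.

\smallskip\noindent(i) \emph{If $Z$ is $\Le_H$-definable and $\rk Z<(n,k)$, then $|Z|=O(\eta)|W|p^k$.}

We may assume that $Z=V[H]$, with $V$ of type $(n',k')<(n,k)$. Let $F$ be a largest fibre of $V$. Then
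\[
\frac{|Z|}{|W|p^k}\leq t^{k'-k}\,\frac{|F\times M^k|}{|W|}.
\]
If $\delta(F)<n$, this is at most $|M|^{-c}$ for some standard $c>0$. Otherwise $\delta(F\times M^k)=\delta(W)$ and $k'<k$, and (c) bounds it by $t^{-1}O(\eta^2t)$.

\smallskip\noindent(ii) \emph{We have $|W(H)|\approx|W|p^k$.}

First let $W'\subseteq W$ be $\Le$-definable with $\delta(W')<n+k$, and work over an $H$-independent $C$ containing the parameters. The set $W'(H)$ has the form $V[H]$ for the $(n,k)$-family $V=\{((\bar x,\bar z),\bar z):(\bar x,\bar z)\in W'\}$. By Lemma \ref{family}, a point of rank $(n,k)$ in it would have coarse dimension $n+k$ over $C$. So $\rk W'(H)<(n,k)$. By (i), both $|W'(H)|$ and $|W'|p^k$ are $O(\eta)|W|p^k$, so such subsets may be discarded.

Now use induction on $k$, the case $k=0$ being trivial. For $b\in M$, let $W^b$ be the $(n,k-1)$-family obtained by setting $z_k=b$. Partition $M$ into finitely many $\Le$-definable sets $Y$ according to the cell of $W^b$. On each $Y$ we have $|W^b|\approx f$ for a fixed $f$. Discard those $Y$ above which $W$ has coarse dimension less than $n+k$. For the others, $\delta(Y)=1$ and $\delta(W^b)=n+k-1$.

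By induction, $|W^b(H)|\approx fp^{k-1}$ for each $b\in Y$. This is uniform in $b$, since the error attains a maximum on the hyperfinite set $Y$. By (R2), $|Y\cap H|\approx p|Y|$. So the part of $W(H)$ above $Y$ has size $\approx f|Y|p^k$, and we sum over $Y$.

\smallskip\noindent(iii) \emph{If $W$ is a chart for $X$, then $|X|\approx|W|p^k/k!$.}

Let $X_0$ be the set of $\bar a\in X$ with exactly $k!$ preimages in $W(H)$. By Lemma \ref{top}(1), it contains all points of $X$ and of $W[H]$ of rank $(n,k)$. So $\rk(X\setminus X_0)<(n,k)$. If $(\bar a,\bar h)\in W(H)$, then $\bar h\subseteq\HB(C\bar a)$ by rigidity, and so $\rk(\bar a\bar h/C)=\rk(\bar a/C)$. Hence the set of such pairs with $\bar a\notin X_0$ also has rank less than $(n,k)$. By (i), both $k!|X|$ and $|W(H)|$ equal $k!|X_0|+O(\eta)|W|p^k$. Now apply (ii).

\smallskip\noindent\emph{Step 4: uniformity.} Consider the formula $\neg\exists\bar x\,\theta$ and the formulas \eqref{witness}. In the latter, express the conditions on $\delta$ by means of cells and the numbers $\delta_\pi$, and replace the condition $\nu(W^{\bar d})=w$ by membership of $\bar d$ in a cell $\pi$. These formulas have the same meaning in all infinite ultraproducts of $\Cl_H$, and every tuple in such an ultraproduct satisfies one of them.

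It follows that finitely many of them cover all tuples in all large members of $\Cl_H$. Otherwise some ultraproduct would contain a tuple satisfying none. We make these finitely many formulas disjoint, and add their complement, to obtain the partition. If the estimate in (2) failed on some part by an unbounded multiple of $\eta$, the failure would persist in an ultraproduct, contradicting (iii).
\end{proof}

\begin{corollary}\label{allmac}
Let $T$ be the theory of an infinite ultraproduct of a m.a.c., and let $\delta$ be the coarse dimension of the counting measure. Then $T^{ind}_\delta$ is the theory of an ultraproduct of a m.a.c.
\end{corollary}

\begin{proof}
There are countably many sentences and cells. So we can choose a sequence of factors whose theories converge to $T$, and along which each $\log f_\pi/\log|M|$ converges to its value in the ultraproduct. Apply Theorem \ref{countthm} to this convergent subclass.
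\end{proof}

\begin{corollary}\label{onedim}
Let $\Cl$ be a one-dimensional asymptotic class, and let $t/\log|M|\to\infty$ and $t=|M|^{o(1)}$. Then $\Cl_H$ is a m.a.c.\ whose infinite ultraproducts are $H$-structures. For each $\Le_H$-formula $\theta(\bar x;\bar y)$ there are finitely many triples $(n,k,\mu)\in\N\times\N\times\R^{\geq0}$, each attached to a part of a $\emptyset$-definable partition of the parameters, such that on that part
\[
|\theta(M;\bar c)|=\mu\,|M|^n|H|^k\left(1+O\Bigl(\sqrt{\log|M|/|H|}\Bigr)\right).
\]
\end{corollary}

\begin{proof}
Here $\delta=\dim$, and $\eta=\sqrt{\log|M|/t}$ is admissible. A chart of type $(n,k)$ has $f_\pi=\mu'|M|^{n+k}$, and we take $\mu=\mu'/k!$.
\end{proof}

Every infinite ultraproduct of $\Cl$ is the reduct of an ultraproduct of $\Cl_H$. So Corollary \ref{onedim} gives a positive answer to \cite[Question 6.1]{BGZ}.

The next result shows that the corollary is optimal for finite fields. The lower bound in (1) is close to Zou's theorem that the internal subsets of a logarithmically small set are uniformly definable \cite[Theorem 30]{Zou2}. We include a direct proof.

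\begin{proposition}\label{sharp}
\leavevmode
\begin{enumerate}
\item If an ultraproduct of pairs $(\F_q,H_q)$ is an $H$-structure, then $\log|H_q|/\log q\to0$ and $|H_q|/\log q\to\infty$ along the ultrafilter.
\item There are $c>0$ and a definable family of sets $Y_b\subseteq\F_q$, of size $q/2+O(\sqrt q)$, with the following property. If $t$ is as in Corollary \ref{onedim}, then a random $t$-element set $H$ satisfies $|H\cap Y_b|\geq t/2+c\sqrt{t\log q}$ for some $b$, with probability $1-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi$ be the quadratic character if $q$ is odd. If $q$ is even, let $\chi(x)=(-1)^{\operatorname{Tr}(1/x)}$ and $\chi(0)=0$. The level sets of $\chi$ are uniformly definable. By Weil's bound (see \cite{MM} for even $q$), for distinct $a_1,\dots,a_s$ and signs $\varepsilon_j$ we have
\begin{equation}\label{weil}
|\{x:\chi(x+a_j)=\varepsilon_j\text{ for all }j\}|=2^{-s}q+O(s\sqrt q),
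\end{equation}
with an absolute constant. Put $Y_b=\{x:\chi(x+b)=1\}$.

(1) By independence, distinct $k$-element subsets of $H$ have distinct sums. So $\binom{|H|}{k}\leq q$ for each standard $k$, which gives the first limit. Suppose that $|H|=O(\log q)$. Split $H$ into a standard number $r$ of internal pieces of size at most $\frac14\log_2q$. By \eqref{weil} there is $b_j$ with $\chi(h+b_j)=-1$ for all $h$ in the $j$th piece. Then $Y_{b_1}\cap\dots\cap Y_{b_r}$ misses $H$. It is infinite by \eqref{weil}, contradicting density.

(2) We may sample $t$ points independently, since they are distinct with probability $1-o(1)$. Let $\alpha$ be the probability that $t$ fair coins give at least $t/2+c\sqrt{t\log q}$ heads. For small $c$, the standard lower bound for binomial tails gives $\alpha\geq q^{-1/5}$ when $q$ is large. Let $E_b$ be the event that at least this many of the sampled points lie in $Y_b$. By \eqref{weil} with $s\leq2$, for $b\neq b'$ we have
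\[
\Pr(E_b)=\alpha+O(tq^{-1/2}),\qquad\Pr(E_b\cap E_{b'})=\alpha^2+O(tq^{-1/2}).
\]
Since $tq^{-1/2}=o(\alpha^2)$ and $q\alpha\to\infty$, Chebyshev's inequality shows that some $E_b$ occurs with probability $1-o(1)$.
\end{proof}

\begin{remark}
Section 4 of \cite{BGZ} assumes that each definable $Y\subseteq H^n$ of $SU$-rank $n$ has size at least $\mu|H|^n$ for some real $\mu>0$. Such a set has rank $(0,n)$, so the assumption holds for $\Cl_H$ in Corollary \ref{onedim}.

It does not hold for all pseudofinite $H$-structures. For odd $q$, take random sets $H_1\subseteq H_2\subseteq\F_q$ of sizes $t=\lceil\log q\rceil^2$ and $t^2$, both satisfying the conditions in Step 1. Let $H$ consist of $H_1$ and the squares in $H_2$. In an ultraproduct, $H$ inherits (H2) from $H_1$, and (H1) and (H3) from $H_2$. The non-squares in $H$ form a set of $SU$-rank 1 and of size $O(|H|^{1/2})$.
\end{remark}

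\section{Geometric asymptotic classes}\label{geometric}

Suppose that $T$ is geometric and comes from an asymptotic class. If some infinite definable subset of $M$ has size at most $|M|^{1-c}$ with $c>0$, then a sparse random set misses it. So Theorem \ref{countthm} does not produce a model of $T^{ind}$. In $SU$-rank 1 this can be repaired by sampling with several densities.

\begin{theorem}\label{rankone}
Let $T$ be the theory of an infinite ultraproduct of an $N$-dimensional asymptotic class. If $T$ has $SU$-rank 1, then $T^{ind}$ is the theory of an ultraproduct of a m.a.c.
\end{theorem}

\begin{proof}
Choose members $M_i$ of the class whose theories converge to $T$. Let $d$ be $N$ times the coarse dimension of the counting measure. It takes values in $\N$ and vanishes only on finite sets.

\smallskip\noindent\emph{Step 1: covering by $\emptyset$-definable sets.} We first recall why $d(a/\bar c)=d(a)$ whenever $a\notin\acl(\bar c)$. The condition $d(\bar c_1\dots\bar c_r)\geq r\,d(\bar c)$ is type-definable. So by (D2) and Ramsey's theorem there is an indiscernible sequence $(\bar c_r)$ in $\tp(\bar c)$ which satisfies it for all $r$. Since $T$ has $SU$-rank 1, the type $\tp(a/\bar c)$ does not divide over $\emptyset$. Hence there is $a'$ with $a'\bar c_r\equiv a\bar c$ for all $r$. Then $r\,d(\bar c)\leq d(a')+r\,d(\bar c/a)$ for all $r$. So $d(\bar c/a)=d(\bar c)$, and $d(a/\bar c)=d(a)$ by (D1).

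Now let $\pi$ be a cell of a formula $\varphi(x;\bar y)$, with $f_\pi=\mu|M|^{j/N}$ and $j\geq1$. For $\bar b\in\pi$, each element of $\varphi(M;\bar b)\setminus\acl(\bar b)$ lies in a $\emptyset$-definable set $P$ with $d(P)\leq j$. By compactness there are a single such $P$ and a bound $K$ with $|\varphi(M;\bar b)\setminus P|\leq K$ for all $\bar b\in\pi$.

\smallskip\noindent\emph{Step 2: choosing $H$.} Let $t=(\log|M_i|)^2$ and $p_j=t^j|M_i|^{-j/N}$. For large $i$ we have $1>p_1>\dots>p_N$. For $1\leq j<N$, enumerate the $\emptyset$-definable subsets of $M$ with $d\leq j$, and let $P_j\subseteq M_i$ be the union of the first $r_i$ of them. Here $r_i\to\infty$ so slowly that $|P_j|\leq t^{1/2}|M_i|^{j/N}$. Let $P_N=M_i$. Put each $x\in M_i$ into $H_i$ independently with probability $p_j$, where $j$ is least with $x\in P_j$.

Let $Y=\varphi(M_i;\bar b)$, with $\bar b$ in a cell $\pi$ as in Step 1. For large $i$, the expectation of $|Y\cap H_i|$ lies between
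\[
p_j(|Y|-K)\qquad\text{and}\qquad p_j|Y|+\sum_{l<j}p_l|P_l|.
\]
Both bounds are $(1+o(1))\mu t^j$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ we have
\begin{equation}\label{trace}
|\varphi(H_i;\bar b)|=(1+o(1))\mu t^j\quad\text{for all }\bar b\in\pi.
\end{equation}
In particular $|H_i|=(1+o(1))t^N$. Next, suppose that $\psi(x;\bar y)$ has at most $K'$ solutions for each $\bar y$. The expected number of tuples of distinct elements of $H_i$ satisfying $\psi$ is at most $K'p_1(\mathbb E|H_i|)^{|\bar y|}=o(1)$.

By diagonalizing, we choose sets $H_i$ such that each instance of \eqref{trace} holds, and each such $\psi$ is avoided for large $i$. In any nonprincipal ultraproduct, $H$ is then independent and dense. It also satisfies (H3) for $\delta=\dim$, since $|H_i|=|M_i|^{o(1)}$ while infinite $\Le$-definable sets have size at least $|M_i|^{1/N-o(1)}$. So all these ultraproducts are models of $T^{ind}$.

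\smallskip\noindent\emph{Step 3: counting.} Call an $\Le_H$-formula $\theta(\bar x;\bar y)$ \emph{controlled} if it satisfies the m.a.c.\ condition in the class of pairs $(M_i,H_i)$. By the one-variable criterion \cite[Theorem 1(i)]{AMSW}, it suffices to control formulas with $|\bar x|=1$. By compactness, $\theta$ is controlled if each tuple in a saturated model of $T^{ind}$ satisfies some formula on which $|\theta(M_i;\bar y)|$ is asymptotic to a function of $i$ alone. That formula may have existential quantifiers, so we can use auxiliary parameters.

We first control formulas which define subsets of $H^k$. Every $\Le_H$-definable subset of $H$ is the trace of an $\Le$-definable set \cite[Proposition 3.5]{BV}. If that set is infinite we use \eqref{trace}. If it is finite, the exact size of the trace is definable. For $k>1$, partition $H^{k-1}$ definably according to the approximate size of the fibre, and apply induction to the parts.

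Now let $X=\theta(M;\bar c)\subseteq M$ be nonempty. We apply Section \ref{charts} with $\delta=\dim$, as Proposition \ref{regular} allows. Either $\rk X=(1,0)$, or the first coordinate of $\rk X$ is zero.

In the first case there is an infinite $\Le$-definable $W\subseteq M$ such that $X\triangle W$ is covered by finitely many sets $V[H]$, where each $V$ has finite fibres. This is a first-order condition on the parameters. It implies $|X\triangle W|=|M_i|^{o(1)}$, and so $|X|=(1+o(1))|W|$.

In the second case, Proposition \ref{cover} covers $X$ by finitely many sets $V_l[H]$, where $V_l$ is a rigid $(0,k_l)$-family. The projection of $V_l(H)$ to $H^{k_l}$ has finite fibres. So does the projection to $M$, because its fibres are definable and, by Lemma \ref{family}, small. By saturation all these fibres have bounded size. Again, this is a first-order condition on the parameters.

Let $X_{l,e}$ be the set of $a\in X$ which lie in no $V_{l'}[H]$ with $l'<l$ and have exactly $e\geq1$ preimages in $V_l(H)$. Let $Z_{l,e,e'}$ be the set of $\bar h\in H^{k_l}$ such that $(V_l)_{\bar h}$ contains exactly $e'\geq1$ points of $X_{l,e}$. Double counting gives
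\[
|X|=\sum_{l,e,e'}\frac{e'}{e}\,|Z_{l,e,e'}|.
\]
This is a finite sum, with positive coefficients, of sizes of controlled sets. So $\theta$ is controlled.
\end{proof}

The hypothesis on the rank cannot be weakened to $SU$-rank 2.

\begin{theorem}\label{counter}
There is a 2-dimensional asymptotic class whose limit theory $T$ is geometric of $SU$-rank 2, such that $T^{ind}$ is generalized measurable but not pseudofinite.
\end{theorem}

\begin{proof}
Let $M_n=\F_2^{2n}$, with a nondegenerate alternating form $\beta$ and a subspace $P=P^\perp$. The language consists of $+$, $0$, the relation $\beta(x,y)=1$, and a predicate for $P$. Note that $|P|=|M_n/P|=|M_n|^{1/2}$.

Let $A$ be a subspace of bounded size. We count the realizations of the quantifier-free type over $A$ of an element $x\notin A$.

If $x\in P+A$, we may translate by an element of $A$ and assume that $x\in P$. The type is then determined by the functional $\beta(x,\cdot)|_A$, which vanishes on $A\cap P$. Since $\beta$ identifies $P$ with the dual of $M_n/P$, each such functional arises from exactly $|P|/[A:A\cap P]$ elements of $P$. Boundedly many of these lie in $A$.

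If $x\notin P+A$, the type is again determined by $\beta(x,\cdot)|_A$. Each functional on $A$ arises from $|M_n|/|A|$ elements, of which only $O(|P|)$ lie in $P+A$.

So, for large $n$, the realized quantifier-free 1-types over $A$ depend only on the quantifier-free type of $A$. By back-and-forth, the $M_n$ have a complete limit theory $T$ with quantifier elimination. The counts show that they form a 2-dimensional asymptotic class, since it is enough to check formulas in one variable \cite{El}. They also show that algebraic closure is linear span, so $T$ is geometric. The $SU$-rank is at most the dimension \cite[Corollary 3.6]{EM}, and it is not 1 because $P$ has infinitely many cosets, all infinite. By Theorem \ref{geomthm}, $T^{ind}$ is generalized measurable.

Now $T^{ind}$ contains a sentence expressing the following:
\begin{itemize}
\item $M$ is an $\F_2$-space with more than $64$ elements, $\beta$ is a nondegenerate alternating form, and $P=P^\perp$;
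\item $H$ meets every coset of $P$;
\item distinct 3-element subsets of $H$ have distinct sums.
\end{itemize}
In a finite model of this sentence we would have $|H|\geq|M/P|=|M|^{1/2}$, and hence $\binom{|H|}{3}\leq|M|\leq|H|^2$. This forces $|H|\leq8$ and $|M|\leq64$, a contradiction.
\end{proof}

\section{Questions}\label{questions}

We have not decided whether the converse of Theorem \ref{geomthm} holds. A measure on $T^{ind}$ can be restricted to the $\Le$-definable sets, but the restriction need not satisfy (M3) in the language $\Le$.

\begin{question}
If $T$ is geometric and $T^{ind}$ is generalized measurable, is $T$ generalized measurable?
\end{question}

The proof of Theorem \ref{rankone} uses that infinite definable sets are polynomially large in $|M|$. In a general m.a.c.\ this may fail.

\begin{question}
Let $T$ be the theory of an infinite ultraproduct of a m.a.c., and suppose that $T$ has $SU$-rank 1. Is $T^{ind}$ the theory of an ultraproduct of a m.a.c.?
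\end{question}

Finally, our sets $H$ are random. We do not know whether the particular sets constructed greedily in \cite{Zou} give a m.a.c., as is asked there.

\end{document}
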